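\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{bm,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PD}{PD}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ess}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}{\bm}

\begin{document}

\title{Short Proofs for Tyler's M-estimator via Dobrushin's Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tyler's M-estimator recovers the shape of a $p$-dimensional elliptical distribution to relative spectral error $\eps$ from $O(p/\eps^2)$ samples. Franks and Moitra proved this up to a factor $\log^2 p$, and Lau and Ramachandran removed that factor. Both proofs analyze a continuous-time scaling process on inputs with an expansion property.

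We give a short, self-contained proof of the optimal bound. Testing Tyler's equation against just two vectors, the top and bottom eigenvectors, shows that the error is controlled by a Dobrushin coefficient of the samples. The population value of this coefficient is $2/\pi$ in every dimension $p\geq 2$, and one net argument shows that the empirical value is at most $3/4$. The same inequality gives existence and uniqueness of the estimator, and shows that Tyler's iterative procedure converges linearly from its first step.
\end{abstract}

\section{Introduction}

The sample covariance matrix can be useless for heavy-tailed data. For elliptical distributions, the role of the covariance is played by the \emph{shape matrix} $\Sigma$, which is defined without any moment assumption. Tyler \cite{Tyl87} proposed an estimator $\widehat\Sigma$ of the shape that depends only on the directions of the samples, together with a fixed-point iteration for computing it.

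Soloveychik and Wiesel \cite{SW15} gave finite-sample bounds in Frobenius norm that depend on the spectrum of $\Sigma$. The works \cite{ZCS16,RKN23} compare $\widehat\Sigma$ with the sample covariance when the number of samples $n$ is proportional to the dimension $p$. Franks and Moitra \cite{FM20} showed that $n\geq Cp\log^2p/\eps^2$ samples give relative spectral error $\eps$ for every $\Sigma$, and that the iteration converges linearly. They prove that the samples form a quantum expander, by way of a Cheeger inequality, and then apply an operator scaling theorem of Kwok, Lau and Ramachandran \cite{KLR19}.

Lau and Ramachandran \cite{LR25} obtained the optimal threshold $n\geq Cp/\eps^2$. Their proof, the simplest we know of, introduces a property called $\infty$-expansion and has three parts:
\begin{enumerate}
\item The error decays along the gradient flow of \cite{KLR19} on $\infty$-expanders, and $\infty$-expansion persists along the flow.
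\item Random unit vectors are $\infty$-expanders. This is reduced to a condition on all large subsets of the samples, which is proved for Gaussian vectors and then transferred to the sphere.
\item $\infty$-expansion implies quantum expansion, so the analysis of the iteration by geodesic strong convexity in \cite{FM20} applies.
\end{enumerate}

Here we replace the first and third parts by one elementary inequality (Lemma~\ref{lem:step}), used twice. We replace the second by the usual net argument for covariance estimation, run on pairs of vectors. The only outside results we need are Bernstein's inequality and Brouwer's fixed point theorem.

We now state the results. Throughout, $p\geq2$, the shape is normalized by $\tr\Sigma=p$, and $C,c>0$ are absolute constants. The first theorem is the main theorem of \cite{FM20} in the sharp form due to \cite{LR25}.

\begin{thm}[Sample complexity in spectral norm]\label{thm:op}
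Let $0<\eps\leq1$, and draw $n\geq Cp/\eps^2$ independent samples from an elliptical distribution of shape $\Sigma$. With probability at least $1-e^{-cn\eps^2}$, Tyler's M-estimator $\widehat\Sigma$ exists and
$$\|I_p-\Sigma^{1/2}\widehat\Sigma^{-1}\Sigma^{1/2}\|_{op}\leq\eps.$$
\end{thm}

As noted in \cite{LR25}, the Frobenius bound \cite[Theorem 1.2]{FM20} is then a corollary.

\begin{thm}[Sample complexity in Frobenius norm]\label{thm:frob}
Let $0<\eps\leq1$ and $n\geq Cp^2/\eps^2$. With probability at least $1-e^{-cn\eps^2/p}$, the estimator exists and
$$\|I_p-\Sigma^{1/2}\widehat\Sigma^{-1}\Sigma^{1/2}\|_{F}\leq\eps.$$
\end{thm}

For the iteration we get more than was proved in those papers. Write $\kappa(S)=\lambda_{\max}(S)/\lambda_{\min}(S)$ for the condition number of a positive definite matrix $S$.

\begin{thm}[Iterative procedure]\label{thm:iter}
Let $n\geq Cp$. With probability at least $1-e^{-cn}$, the estimator exists and, for every $T\geq0$, the output $\overline\Sigma_T$ of $T$ steps of Tyler's iterative procedure satisfies
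$$\|I_p-\widehat\Sigma^{1/2}\overline\Sigma_T^{-1}\widehat\Sigma^{1/2}\|_{F}\leq\tfrac65\sqrt p\,\kappa(\Sigma)\left(\tfrac9{10}\right)^T.$$
In particular, error $\eps\leq 1$ is reached in $O(\log\kappa(\Sigma)+\log p+\log(1/\eps))$ iterations.
\end{thm}

The iteration count in \cite[Theorem 1.3]{FM20} and \cite[Theorem 1.2]{LR25} is $O(|\log\det\Sigma|+p+\log(1/\eps))$. Theorem~\ref{thm:iter} implies it, because $\kappa(\Sigma)\leq4/\det\Sigma$ (Lemma~\ref{lem:det}).

\begin{rem}[Error metric]\label{rem:metric}
For positive definite $A,B$ we work with the relative condition number
$$\kappa(A,B):=\kappa(A^{-1/2}BA^{-1/2})=\min\{M/m:\ m>0,\ mA\preceq B\preceq MA\},$$
whose logarithm is Hilbert's projective metric. The second expression shows that $\kappa(A,B)$ is unchanged by rescaling either argument or by applying the same congruence to both, and that it equals $1$ exactly when $A$ and $B$ are proportional. When $\tr A=\tr B$ it controls the error in the theorems: $\|I_p-A^{1/2}B^{-1}A^{1/2}\|_{op}\leq\kappa(A,B)-1$ (Lemma~\ref{lem:metric}).
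\end{rem}

\section{Tyler's M-estimator and Dobrushin's coefficient}

Each step of Tyler's iteration is a weighted sum of rank-one matrices, with weights that lie between the extreme eigenvalues of the current iterate. In this section we define the quantity that measures how much such a sum evens out its weights, and state what we prove about it.

\subsection{Elliptical distributions}

Let $\PD(p)$ be the set of real positive definite $p\times p$ matrices. Samples from a centered elliptical distribution of shape $\Sigma\in\PD(p)$ have the form $x_i=u_i\Sigma^{1/2}v_i$, where $v_1,\dots,v_n$ are independent and uniform on $\Ess^{p-1}$ and the $u_i$ are nonzero random scalars. For a tuple $\vec x$ of nonzero vectors and $S\in\PD(p)$, let
$$F_{\vec x}(S)=\frac pn\sum_{i=1}^n\frac{x_ix_i^\top}{x_i^\top S^{-1}x_i}.$$

\begin{dfn}[Tyler's estimator and iterative procedure]
If $F_{\vec x}$ has exactly one fixed point in $\PD(p)$ of trace $p$, we say that \emph{Tyler's M-estimator} exists, and call this fixed point $\widehat\Sigma$. \emph{Tyler's iterative procedure} sets $\Sigma_0=I_p$ and $\Sigma_{t+1}=F_{\vec x}(\Sigma_t)$, and outputs $\overline\Sigma_T=p\Sigma_T/\tr\Sigma_T$.
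\end{dfn}

The following standard identities are immediate from the formula for $F_{\vec x}$.

\begin{obs}\label{obs:basic}
Let $S\in\PD(p)$.
\begin{enumerate}
\item $F_{\vec x}(\alpha S)=\alpha F_{\vec x}(S)$ for all $\alpha>0$.
\item $\tr(S^{-1}F_{\vec x}(S))=p$. Hence if $F_{\vec x}(S)$ is a multiple of $S$, it equals $S$.
\item If $x_i=\alpha_iAy_i$ with $\alpha_i\neq0$ and $A$ invertible, then $F_{\vec x}(ASA^\top)=AF_{\vec y}(S)A^\top$.
\end{enumerate}
\end{obs}

As in \cite[Observation 3.1]{FM20}, the third identity lets us work with $\vec v$ in place of $\vec x$.

\subsection{Dobrushin's coefficient}

\begin{dfn}\label{dfn:tau}
For a tuple $\vec v$ of $n$ unit vectors and $a,b\in\RR^p$, let
$$G_{\vec v}=\frac pn\sum_{i=1}^nv_iv_i^\top,\qquad D_{\vec v}(a,b)=\frac pn\sum_{i=1}^n\left|\langle a,v_i\rangle^2-\langle b,v_i\rangle^2\right|.$$
We call $\vec v$ \emph{$\delta$-balanced} if $\|G_{\vec v}-I_p\|_{op}\leq\delta$. Its \emph{Dobrushin coefficient} is
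$$\tau(\vec v)=\frac12\max_{\|a\|,\|b\|\leq1}D_{\vec v}(a,b).$$
\end{dfn}

If $\vec v$ is $0$-balanced, each unit vector $a$ defines a probability distribution $i\mapsto\frac pn\langle a,v_i\rangle^2$, and $\frac12D_{\vec v}(a,b)$ is the total variation distance between two such distributions. So $\tau$ is an analogue of the coefficient of Doeblin and Dobrushin \cite{Dob56}, the largest distance between two rows of a stochastic matrix. That coefficient is the rate at which the matrix contracts $\max_iw_i-\min_iw_i$. Reeb, Kastoryano and Wolf \cite{RKW11} and Gaubert and Qu \cite{GQ15} extended this principle to linear maps between cones, where for symmetric matrices the contracted quantity is $\lambda_{\max}-\lambda_{\min}$. Lemma~\ref{lem:step} adapts its easy direction to Tyler's map.

Several other ingredients have precedents. Following the extreme eigenvalues along the iteration goes back to the qualitative convergence proofs in \cite{Tyl87,KT88}. Hilbert's metric and Brouwer's theorem are familiar tools for scaling problems \cite{FL89,GP15}. The plan of combining approximate balance with an expansion property, and of recentering at the solution to study the iteration, is from \cite{FM20}.

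The closest idea is the $\infty$-expansion of \cite{LR25}, which bounds the operator norm of $Y=\frac pn\sum_iy_iv_iv_i^\top$ over mean-zero $y\in[-1,1]^n$. The insight that bounded weights are the right test objects is theirs, and $2\tau(\vec v)$ is the maximum of $a^\top Ya-b^\top Yb$ over $y\in[-1,1]^n$ and $\|a\|,\|b\|\leq1$. Our simplification has two sources. We apply the bound directly to Tyler's weights, so no flow is needed. We also maximize over $y$ first, which leaves an empirical average indexed by just two vectors, so no union bound over subsets is needed.

\subsection{Technical contributions}

Every $\delta$-balanced tuple has $\tau\leq1+\delta$. Random unit vectors beat this bound by a constant.

\begin{thm}\label{thm:random}
Let $0<\delta\leq1/50$ and let $v_1,\dots,v_n$ be independent and uniform on $\Ess^{p-1}$. With probability at least $1-\exp(9p-n\delta^2/80)$, the tuple $\vec v$ is $\delta$-balanced and $\tau(\vec v)\leq3/4$.
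\end{thm}

The other two statements are deterministic, and concern any tuple $\vec v$ of unit vectors. The first finds a well-conditioned fixed point, and the second shows that it attracts every starting point.

\begin{thm}\label{thm:fixed}
If $\vec v$ is $\delta$-balanced with $\delta\leq1/50$, and $\tau(\vec v)\leq3/4$, then $F_{\vec v}$ has a fixed point $S_*\in\PD(p)$ with $\kappa(S_*)\leq1+10\delta$.
\end{thm}

\begin{thm}\label{thm:contract}
Let $S_*\in\PD(p)$ be a fixed point of $F_{\vec v}$ and let $\rho=\kappa(S_*)\,\tau(\vec v)$. Then for every $S\in\PD(p)$ we have $F_{\vec v}(S)\in\PD(p)$ and
$$\kappa(S_*,F_{\vec v}(S))-1\leq\rho\,\big(\kappa(S_*,S)-1\big).$$
In particular, if $\rho<1$, every fixed point of $F_{\vec v}$ is a multiple of $S_*$.
\end{thm}

\subsection{Organization of the paper}

Section~\ref{sec:samples} proves the key inequality and Theorem~\ref{thm:fixed}, and deduces the sample complexity bounds. Section~\ref{sec:fast} proves Theorems~\ref{thm:contract} and \ref{thm:iter}. Section~\ref{sec:random}, which is independent of both, proves Theorem~\ref{thm:random}. The appendix contains the two facts about normalization quoted in the introduction.

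\section{Sample complexity bounds via Dobrushin's coefficient}\label{sec:samples}

\begin{lem}[One step]\label{lem:step}
Let $\vec v$ be $\delta$-balanced with $\delta<1$, and write $\tau=\tau(\vec v)$. For every $S\in\PD(p)$ we have $F_{\vec v}(S)\in\PD(p)$ and
$$\kappa(F_{\vec v}(S))-1\leq\frac{(\tau+\delta)(\kappa(S)-1)+2\delta}{1-\delta}.$$
\end{lem}

\begin{proof}
Let $m\leq M$ be the extreme eigenvalues of $S$, and $m'\leq M'$ those of $F_{\vec v}(S)$. Since the $v_i$ are unit vectors,
$$F_{\vec v}(S)=\frac pn\sum_iw_iv_iv_i^\top\qquad\text{with}\qquad w_i=\frac1{v_i^\top S^{-1}v_i}\in[m,M].$$
Thus $F_{\vec v}(S)\succeq mG_{\vec v}$, and $m'\geq(1-\delta)m>0$.

Let $a$ and $b$ be unit eigenvectors of $F_{\vec v}(S)$ for $M'$ and $m'$, and put $q_i=\frac pn(\langle a,v_i\rangle^2-\langle b,v_i\rangle^2)$. Then $\sum_i|q_i|\leq2\tau$ and $\sum_iq_i=a^\top G_{\vec v}a-b^\top G_{\vec v}b\leq2\delta$. Each $w_i$ is within $\frac{M-m}2$ of $\frac{M+m}2$, so
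$$M'-m'=\sum_iw_iq_i=\sum_i\Big(w_i-\frac{M+m}2\Big)q_i+\frac{M+m}2\sum_iq_i\leq\tau(M-m)+\delta(M+m).$$
The right side equals $(\tau+\delta)(M-m)+2\delta m$. Divide by $m'\geq(1-\delta)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let
$$K=\{S\in\PD(p):\ \tr S=p,\ \lambda_{\max}(S)\leq(1+10\delta)\lambda_{\min}(S)\}.$$
This set contains $I_p$. It is convex because $\lambda_{\max}$ is convex and $\lambda_{\min}$ is concave. It is compact because its elements have all eigenvalues in $[\frac56,\frac65]$. For $S\in K$, Lemma~\ref{lem:step} gives
$$\kappa(F_{\vec v}(S))-1\leq\frac{0.77\cdot10\delta+2\delta}{0.98}\leq10\delta.$$
So the continuous map $S\mapsto pF_{\vec v}(S)/\tr F_{\vec v}(S)$ sends $K$ into itself. By Brouwer's theorem it has a fixed point $S_*\in K$, and $F_{\vec v}(S_*)=S_*$ by Observation~\ref{obs:basic}(2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:op} and \ref{thm:frob}]
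Let $\delta=\eps/50$. If $n\geq1440p/\delta^2$, the conclusion of Theorem~\ref{thm:random} holds with probability at least $1-e^{-n\delta^2/160}$. On this event Theorem~\ref{thm:fixed} gives a fixed point $S_*$ of $F_{\vec v}$ with $\kappa(S_*)\leq1+10\delta\leq\frac65$. Then $\rho\leq\frac65\cdot\frac34=\frac9{10}$, so $S_*$ is unique up to scale by Theorem~\ref{thm:contract}.

By Observation~\ref{obs:basic}, the fixed points of $F_{\vec x}$ are exactly the positive multiples of $\Sigma^{1/2}S_*\Sigma^{1/2}$. Hence $\widehat\Sigma$ exists and is the multiple with trace $p$. By Remark~\ref{rem:metric},
$$\|I_p-\Sigma^{1/2}\widehat\Sigma^{-1}\Sigma^{1/2}\|_{op}\leq\kappa(\Sigma,\widehat\Sigma)-1=\kappa(S_*)-1\leq10\delta\leq\eps.$$
This proves Theorem~\ref{thm:op}. Applying it with $\eps/\sqrt p$ in place of $\eps$, and using $\|\cdot\|_F\leq\sqrt p\,\|\cdot\|_{op}$, gives Theorem~\ref{thm:frob}.
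\end{proof}

\section{Fast convergence of the iterative procedure}\label{sec:fast}

In coordinates where the fixed point is the identity, the samples are exactly balanced and the additive term in Lemma~\ref{lem:step} vanishes. We only have to check that this change of coordinates has little effect on $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Rescale $S_*$ so that $\lambda_{\min}(S_*)=1$. Let $L=S_*^{-1/2}$ and $z_i=Lv_i/\|Lv_i\|$. By Observation~\ref{obs:basic}(3),
$$F_{\vec z}(LSL)=LF_{\vec v}(S)L\qquad\text{for all }S\in\PD(p).$$
Taking $S=S_*$ gives $G_{\vec z}=F_{\vec z}(I_p)=I_p$, so $\vec z$ is $0$-balanced.

We have $\langle a,z_i\rangle=\langle La,v_i\rangle/\|Lv_i\|$ and $\|Lv_i\|^{-2}\leq\kappa(S_*)$. Hence
$$D_{\vec z}(a,b)\leq\kappa(S_*)\,D_{\vec v}(La,Lb).$$
Since $L$ maps the unit ball into itself, $\tau(\vec z)\leq\rho$. Lemma~\ref{lem:step}, applied to $\vec z$ and $LSL$ with $\delta=0$, now shows that $LF_{\vec v}(S)L$ is positive definite and
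$$\kappa(LF_{\vec v}(S)L)-1\leq\rho\,(\kappa(LSL)-1).$$
This is the claimed inequality. If $\rho<1$ and $F_{\vec v}(S)=S$, it forces $\kappa(S_*,S)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
Work on the event from the proof of Theorem~\ref{thm:op} with $\eps=1$. There $\kappa(S_*)\leq\frac65$, $\rho\leq\frac9{10}$, and $\widehat\Sigma$ is a multiple of $\Sigma^{1/2}S_*\Sigma^{1/2}$. By Observation~\ref{obs:basic}(3), the iterates are $\Sigma_t=\Sigma^{1/2}S_t\Sigma^{1/2}$, where $S_0=\Sigma^{-1}$ and $S_{t+1}=F_{\vec v}(S_t)$. Also $\kappa(S_*,S_0)\leq\kappa(S_*)\kappa(S_0)\leq\frac65\kappa(\Sigma)$. Applying Theorem~\ref{thm:contract} $T$ times gives
$$\kappa(\widehat\Sigma,\overline\Sigma_T)-1=\kappa(S_*,S_T)-1\leq\tfrac65\,\kappa(\Sigma)\left(\tfrac9{10}\right)^T.$$
Both $\widehat\Sigma$ and $\overline\Sigma_T$ have trace $p$, so Lemma~\ref{lem:metric} and $\|\cdot\|_F\leq\sqrt p\,\|\cdot\|_{op}$ finish the proof.
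\end{proof}

\section{Dobrushin's coefficient for random unit vectors}\label{sec:random}

It remains to prove Theorem~\ref{thm:random}. For fixed $a$ and $b$, the quantity $D_{\vec v}(a,b)$ is an average of $n$ independent terms. We bound the moments of one term and then take a union bound over a net.

\subsection{Probabilistic preliminaries}

\begin{lem}\label{lem:moments}
Let $v$ be uniform on $\Ess^{p-1}$, let $\|a\|,\|b\|\leq1$, and set $\xi=p\,|\langle a,v\rangle^2-\langle b,v\rangle^2|$. Then $\EE\xi\leq4/\pi$, and $\EE\xi^k\leq2^kk!$ for all integers $k\geq1$.
\end{lem}

\begin{proof}
The matrix $A=aa^\top-bb^\top$ satisfies $-I_p\preceq A\preceq I_p$. Its quadratic form is nonpositive on $a^\perp$ and nonnegative on $b^\perp$, so it has at most one positive and at most one negative eigenvalue. Thus its spectrum is $\alpha,-\beta,0,\dots,0$ for some $\alpha,\beta\in[0,1]$.

Write a standard Gaussian vector as $g=\|g\|v$, with $\|g\|$ independent of $v$. Jensen's inequality gives $\EE\|g\|^{2k}\geq p^k$, so
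$$\EE\xi^k=p^k\,\EE|v^\top Av|^k\leq\EE|g^\top Ag|^k=\EE|\alpha g_1^2-\beta g_2^2|^k.$$
This is at most $\EE(g_1^2+g_2^2)^k=2^kk!$, because $g_1^2+g_2^2$ is exponential with mean $2$.

For $k=1$, the right side of the display is convex in $(\alpha,\beta)$, so it is largest at a corner of $[0,1]^2$. Three corners give $0$, $1$ and $1$. Since $g_1+g_2$ and $g_1-g_2$ are independent $N(0,2)$ variables, the fourth gives
\[\EE|g_1^2-g_2^2|=\EE|g_1+g_2|\cdot\EE|g_1-g_2|=\frac4\pi.\qedhere\]
\end{proof}

\begin{thm}[Bernstein's inequality, {\cite[Theorem 2.10 and Corollary 2.11]{BLM13}}]\label{thm:bernstein}
Let $\xi_1,\dots,\xi_n$ be independent copies of a real random variable $\xi$ with $\EE|\xi|^k\leq\frac{k!}2\sigma^2B^{k-2}$ for all integers $k\geq2$. Then for all $s>0$,
$$\Pr\left[\Big|\frac1n\sum_i\xi_i-\EE\xi\Big|\geq s\right]\leq2\exp\left(-\frac{ns^2}{2(\sigma^2+Bs)}\right).$$
\end{thm}

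\subsection{The net argument}

We follow the standard proof of the sample covariance bound \cite[Theorem 5.39]{Ver10}. The mesh can be constant because we need $\tau$ only to constant accuracy.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Write $D=D_{\vec v}$, $G=G_{\vec v}$ and $\eta=1/25$. Let $N$ be a maximal subset of the unit ball that contains $0$ and has pairwise distances greater than $\eta$. Every point of the ball is within $\eta$ of $N$, and comparing volumes gives $|N|\leq(1+2/\eta)^p=51^p$.

By Lemma~\ref{lem:moments}, Theorem~\ref{thm:bernstein} applies to each $D(a,b)$ with $\sigma^2=8$ and $B=2$. Take $s=\delta/2$ and a union bound. Except with probability $2\cdot51^{2p}e^{-n\delta^2/80}\leq e^{9p-n\delta^2/80}$, we have
\begin{equation}\label{eq:net}
|D(a,b)-\EE D(a,b)|\leq\delta/2\qquad\text{for all }a,b\in N.
\end{equation}
We show that \eqref{eq:net} implies both conclusions. For $a$ in the unit ball, let $a'$ be a nearest point of $N$, so that $\|a-a'\|\leq\eta$ and $\|a+a'\|\leq2$.

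\medskip\noindent\textbf{Balance.} Let $H=G-I_p$. Since $D(a',0)-\EE D(a',0)=a'^\top Ha'$, every unit vector $a$ satisfies
$$|a^\top Ha|\leq|a'^\top Ha'|+|(a-a')^\top H(a+a')|\leq\delta/2+2\eta\|H\|_{op}.$$
Taking the maximum over $a$ gives $\|H\|_{op}\leq\delta$.

\medskip\noindent\textbf{The coefficient.} For $a$ in the unit ball, Cauchy--Schwarz gives
$$D(a,a')=\frac pn\sum_i|\langle a-a',v_i\rangle|\,|\langle a+a',v_i\rangle|\leq\|G\|_{op}\,\|a-a'\|\,\|a+a'\|\leq2\eta(1+\delta).$$
The function $D$ is symmetric and obeys the triangle inequality. So by \eqref{eq:net} and Lemma~\ref{lem:moments}, all $a,b$ in the unit ball satisfy
$$D(a,b)\leq D(a,a')+D(a',b')+D(b',b)\leq\frac4\pi+\frac\delta2+4\eta(1+\delta)\leq1.28+0.01+0.17<\frac32.$$
Hence $\tau(\vec v)\leq3/4$.
\end{proof}

\appendix

\section{Normalization and the error metric}

\begin{lem}\label{lem:metric}
If $A,B\in\PD(p)$ have equal traces, then $\|I_p-A^{1/2}B^{-1}A^{1/2}\|_{op}\leq\kappa(A,B)-1$.
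\end{lem}

\begin{proof}
Let $m\leq M$ be the extreme eigenvalues of $A^{-1/2}BA^{-1/2}$. Taking traces in $mA\preceq B\preceq MA$ gives $m\leq1\leq M$. The eigenvalues of $A^{1/2}B^{-1}A^{1/2}$ lie in $[1/M,1/m]$, and both $1/m-1$ and $1-1/M$ are at most $M/m-1$.
\end{proof}

The last lemma, a known estimate \cite{GEJ95}, is needed only to compare Theorem~\ref{thm:iter} with earlier work.

\begin{lem}\label{lem:det}
If $\Sigma\in\PD(p)$ and $\tr\Sigma=p$, then $\kappa(\Sigma)\leq4/\det\Sigma$.
\end{lem}

\begin{proof}
In the list of eigenvalues of $\Sigma$, replace the extreme ones $m$ and $M$ by two copies of $(m+M)/2$. The sum is still $p$, so by the AM--GM inequality the new product is at most $1$. Hence $\det\Sigma\leq4mM/(m+M)^2\leq4m/M$.
\end{proof}

\begin{thebibliography}{RKW11}

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
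Oxford University Press, 2013.

\bibitem[Dob56]{Dob56}
R.~L. Dobrushin.
Central limit theorem for nonstationary Markov chains. I.
\emph{Theory of Probability and its Applications}, 1:65--80, 1956.

\bibitem[FL89]{FL89}
J.~Franklin and J.~Lorenz.
On the scaling of multidimensional matrices.
\emph{Linear Algebra and its Applications}, 114/115:717--735, 1989.

\bibitem[FM20]{FM20}
C.~Franks and A.~Moitra.
Rigorous guarantees for Tyler's M-estimator via quantum expansion.
In \emph{Conference on Learning Theory}, 2020. arXiv:2002.00071.

\bibitem[GEJ95]{GEJ95}
H.~W. Guggenheimer, A.~S. Edelman, and C.~R. Johnson.
A simple estimate of the condition number of a linear system.
\emph{College Mathematics Journal}, 26:2--5, 1995.

\bibitem[GP15]{GP15}
T.~T. Georgiou and M.~Pavon.
Positive contraction mappings for classical and quantum Schr\"odinger systems.
\emph{Journal of Mathematical Physics}, 56:033301, 2015.

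\bibitem[GQ15]{GQ15}
S.~Gaubert and Z.~Qu.
Dobrushin's ergodicity coefficient for Markov operators on cones.
\emph{Integral Equations and Operator Theory}, 81:127--150, 2015. arXiv:1307.4649.

\bibitem[KLR19]{KLR19}
T.~C. Kwok, L.~C. Lau, and A.~Ramachandran.
Spectral analysis of matrix scaling and operator scaling.
In \emph{IEEE Symposium on Foundations of Computer Science}, 2019.

\bibitem[KT88]{KT88}
J.~T. Kent and D.~E. Tyler.
Maximum likelihood estimation for the wrapped Cauchy distribution.
\emph{Journal of Applied Statistics}, 15:247--254, 1988.

\bibitem[LR25]{LR25}
L.~C. Lau and A.~Ramachandran.
Optimal bounds for Tyler's M-estimator for elliptical distributions.
arXiv:2510.13751, 2025.

\bibitem[RKN23]{RKN23}
E.~Romanov, G.~Kur, and B.~Nadler.
Tyler's and Maronna's M-estimators: non-asymptotic concentration results.
\emph{Journal of Multivariate Analysis}, 2023. arXiv:2206.10167.

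\bibitem[RKW11]{RKW11}
D.~Reeb, M.~J. Kastoryano, and M.~M. Wolf.
Hilbert's projective metric in quantum information theory.
\emph{Journal of Mathematical Physics}, 52:082201, 2011.

\bibitem[SW15]{SW15}
I.~Soloveychik and A.~Wiesel.
Performance analysis of Tyler's covariance estimator.
\emph{IEEE Transactions on Signal Processing}, 2015. arXiv:1401.6926.

\bibitem[Tyl87]{Tyl87}
D.~E. Tyler.
A distribution-free M-estimator of multivariate scatter.
\emph{Annals of Statistics}, 15:234--251, 1987.

\bibitem[Ver10]{Ver10}
R.~Vershynin.
Introduction to the non-asymptotic analysis of random matrices.
arXiv:1011.3027, 2010.

\bibitem[ZCS16]{ZCS16}
T.~Zhang, X.~Cheng, and A.~Singer.
Mar\v{c}enko--Pastur law for Tyler's M-estimator.
\emph{Journal of Multivariate Analysis}, 2016. arXiv:1401.3424.

\end{thebibliography}

\end{document}
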